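\documentclass[12pt]{article}

\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex,leftmargin=3em}
\setlist[enumerate,1]{label=\textnormal{(\textit{\alph*})}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newenvironment{thing}{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm.}\ \ignorespaces}{\par\medskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
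\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ts}{T_{\mathrm{spl}}}
\let\phi\varphi

\title{\large\textbf{Transport of Zariski density from a single place}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group, not necessarily connected, over a number field $K$, and let $\{\rho_\lambda\colon\Gamma\to G(\ol{K_\lambda})\}_\lambda$ be a Frobenius-compatible collection of representations of a profinite group.
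We prove that if $\rho_\lambda$ has Zariski-dense image at one place, no matter which, then it has Zariski-dense image at all places above a set of primes of density $1$.
For $K=\Q$ and $G$ connected, this answers a question of Huryn and Zhang.
We also show that the conclusion is optimal: the proportion of exceptional primes can tend to $0$ arbitrarily slowly.
\end{abstract}

\section{Introduction}

Our conventions are listed in \S\ref{subsec:notation}.

\subsection{Background}

\begin{thing}
A pure motive with coefficients in a number field $K$ gives rise to a Galois representation $\rho_\lambda$ for each finite place $\lambda$ of $K$.
The Zariski closures $M_\lambda$ of their images, the \emph{algebraic monodromy groups}, are expected to come from one reductive group, which may be disconnected.
Often all that is known is that the $\rho_\lambda$ are \emph{compatible}, meaning that the classes of Frobenius elements are defined over $K$ and independent of $\lambda$.
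It is therefore useful to know what follows from compatibility alone, for an arbitrary profinite group with a dense set of ``Frobenius elements'' (Definition \ref{defn:compatible}).
\end{thing}

\noindent
Serre showed that the rank and the component group of $M_\lambda$ do not depend on $\lambda$; see \cite[Propositions 6.12 and 6.14]{LP}.
For $K=\Q$, Larsen and Pink \cite{LP} showed that, outside a set of density $0$, the Weyl group and the dimension of $M_\ell$ are determined by the Frobenius class of $\ell$ in some number field.
Amadio Guidi \cite{AG} treats larger coefficient fields, under irreducibility hypotheses imposed at a set of places of residual density $1$.
Arithmetic input gives more for Galois groups of number fields; see for instance \cite{Hui}, \cite{BH} and, for automorphic collections of type $\mathrm G_2$, \cite{Dai}.
Huryn and Zhang asked the following.

\begin{question}[{\cite[Question 1.1.3]{HZ}}]
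\label{question}
Let $G$ be a connected reductive group over $\Q$ and $\{\rho_\ell\colon\Gamma\to G(\Q_\ell)\}_\ell$ a compatible collection.
Does Zariski density of the image at one prime force Zariski density at a set of primes of Dirichlet density $1$?
\end{question}

\noindent
Their main theorem \cite[Theorem A]{HZ}, which is the closest earlier result, reaches this conclusion from a stronger hypothesis.
Let $F$ be the number field cut out by the Galois action on the Dynkin diagram of $G$.
They require, for \emph{every} conjugacy class of $\Gal(F|\Q)$, an unramified prime in that class at which $G$ is quasisplit and the image is dense.
So one prime suffices for them only if $G$ is an inner form and is quasisplit at that prime.

\subsection{First main result}

The answer to Question \ref{question} is yes, and neither the connectedness of $G$ nor the restriction on the coefficients is needed.

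\begin{mainthm}[Theorem \ref{thm:main} below]
\label{thm:A}
Let $G$ be a reductive group, possibly disconnected, over a number field $K$.
Let $\Lambda$ be a set of finite places of $K$ containing all places above a set of primes of Dirichlet density $1$, and let $\{\rho_\lambda\colon\Gamma\to G(\ol{K_\lambda})\}_{\lambda\in\Lambda}$ be a compatible collection.
Suppose that $M_{\lambda_0}=G$ for one $\lambda_0\in\Lambda$.
Then the primes lying below some $\lambda\in\Lambda$ with $M_\lambda\neq G$ form a set of natural density $0$.
\end{mainthm}

\begin{rmk}
\mbox{}
\begin{enumerate}
\item
Nothing is assumed about $\lambda_0$.
The group $G$ may be ramified or anisotropic there, and the residue characteristic may divide the order of the Weyl group.
\item
For $K\neq\Q$, the version in \cite[Remark 1.2.2]{HZ} is obtained by restriction of scalars and asks for density at all places above several primes.
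Theorem \ref{thm:A} starts from one place, and it allows the image of $\prod_{\lambda\mid\ell}\rho_\lambda$ to be non-dense in $\Res_{K|\Q}G$.
\item
On the proof:
From Larsen and Pink \cite[\S7]{LP} we take the idea of prescribing the torus of a Frobenius element at finitely many primes.
From Huryn and Zhang \cite[\S2.2 and Lemma 3.1.2]{HZ} we take the idea of recording that torus as a Galois action on a root system.
The argument of \cite{HZ} uses unramified tori of every possible type, and these need not exist at $\lambda_0$.
We use \emph{ramified} tori instead.
Proposition \ref{prop:local} shows that every absolutely simple $p$-adic group has enough of them to exclude all proper root subsystems.
This gives density at almost all primes that split in a certain number field, and those primes are then used to reach the others.
A theorem of Springer takes the place of the case-by-case result \cite[Theorem 2.1]{LP}; compare \cite[Remark 2.3.6]{HZ}.
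\end{enumerate}
\end{rmk}

\noindent
Theorem \ref{thm:A} also removes the conditions on the auxiliary primes from the transport statement of \cite[Theorem B]{HZ}.

\begin{cor}
\label{cor:special}
Let $G$, $K$ and $\Lambda$ be as in Theorem \ref{thm:A}, and let $X$ be a connected normal scheme of finite type over $\Z$.
For $\lambda\in\Lambda$ above $\ell$, let $\rho_\lambda\colon\pi_1(X_{\Z[1/\ell]})\to G(\ol{K_\lambda})$ be continuous.
Assume that for each closed point $s$ of $X$, the images in $G/\!\!/G$ of the elements $\rho_\lambda(\mathrm{Frob}_s)$, for $\lambda$ prime to the characteristic of $\kappa_s$, come from a single $K$-point.
Let $x$ be any closed point of $X_\Q$.
If $\rho_\lambda|_{\Gal_{\kappa_x}}$ has Zariski-dense image for one $\lambda$, then it does for all $\lambda$ above a set of primes of Dirichlet density $1$.
\end{cor}

\begin{proof}
The point $x$ extends to a morphism $\Spec\cO_{\kappa_x}[1/N]\to X$ for some $N$.
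A Frobenius element of $\Gal_{\kappa_x}$ at a prime not dividing $N$ maps to a conjugate of a power of some $\mathrm{Frob}_s$, and the power maps of $G$ descend to $G/\!\!/G$.
By Chebotarev's theorem, the restricted collection is therefore compatible in the sense of Definition \ref{defn:compatible}.
\end{proof}

\noindent
In particular, this applies at every closed point to the adjoint canonical local systems on the Shimura varieties of \cite[Corollary 1.3.2]{HZ}, whose compatibility is due to Klevdal and Patrikis \cite[Theorem 1.3]{KP}.

\subsection{Second main result}

The exceptional set in Theorem \ref{thm:A} can be infinite \cite[Counterexample 10.4]{LP}.
In fact, density $0$ cannot be replaced by any quantitative bound.

\begin{mainthm}[proved in \S\ref{subsec:thm-B}]
\label{thm:B}
Let $G$ be a connected reductive group over $\Q$ which is not a torus, and let $\epsilon(x)$ be a positive function tending to $0$ as $x\to\infty$.
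There is a compatible collection $\{\rho_\ell\colon\Gamma\to G(\Q_\ell)\}_\ell$, indexed by all primes, such that $M_2=G$ and
\[
\#\{\ell\leq x\colon M_\ell\text{ is a torus}\}\geq\epsilon(x)\cdot\#\{\ell\leq x\}
\]
for all sufficiently large $x$.
\end{mainthm}

\begin{rmk}
In \S\ref{subsec:examples} we show that two natural weakenings of the hypotheses of Theorem \ref{thm:A} make it false.
It is not enough that $\Lambda$ have density $1$ among the places of $K$, and it is not enough that the collection be compatible in one faithful representation of $G$.
All of these constructions use abstract profinite groups.
For collections of geometric origin no exceptional primes are expected, and we do not prove that.
\end{rmk}

\subsection{Notation}
\label{subsec:notation}

\begin{enumerate}
\item
We write $\Gal_F$ for the absolute Galois group of a field $F$.
Number fields are subfields of a fixed $\ol\Q$.
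\item
Let $v$ be a place of $\ol\Q$ above $\ell$.
We write $F_v$ for the completion of a number field $F$ at $v$, and $\ol\Q_v$ for the union of the $F_v$, an algebraic closure of $\Q_\ell$.
The decomposition group is $D_v\subseteq\Gal_\Q$, so that $\Gal_{F_v}=D_v\cap\Gal_F$ and $D_{\sigma v}=\sigma D_v\sigma^{-1}$.
\item
A linear algebraic group $G$ is \emph{reductive} if its identity component $G^\circ$ is.
We put $G/\!\!/G=\Spec(\cO(G)^G)$, for the conjugation action.
We write $M_\lambda=G$ for $M_\lambda=G_{\ol{K_\lambda}}$.
\item
Homomorphisms from profinite groups are continuous.
Recall that a compact subgroup of $\GL_n(\ol{\Q_\ell})$ lies in $\GL_n(k)$ for some finite extension $k|\Q_\ell$.
\end{enumerate}

\subsection{Outline of the paper}

Section \ref{sec:groups} contains what we need about Weyl groups, $p$-adic tori and individual representations.
In \S\ref{subsec:compatible} we define compatible collections and prove two lemmas on those of adjoint type.
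Theorem \ref{thm:A} is proved in \S\ref{subsec:thm-A}, and Section \ref{sec:B} contains Theorem \ref{thm:B} and the examples.

\section{Group-theoretic preparations}
\label{sec:groups}

\subsection{Weyl groups}

\begin{thing}
Let $\Phi$ be an irreducible reduced root system spanning a Euclidean space $V$, with Weyl group $W$ and automorphism group $A$.
A \emph{subsystem} is a subset $\Psi\subseteq\Phi$, possibly empty, which is stable under the reflections in its elements.
These reflections generate a group $W(\Psi)$.
A \emph{small coset} is a set $C=\theta W(\Psi)$, where $\Psi\neq\Phi$ is a subsystem and $\theta\in A$ stabilizes $\Psi$.
We write $C^A$ for the union of the $A$-conjugates of $C$.

Recall from \cite[V, \S6]{Bou} that the Coxeter elements form a single conjugacy class of $W$, which is stable under $A$.
Their order $h=\#\Phi/\dim V$ is the largest degree of $W$.
They have $e^{2\pi i/h}$ as an eigenvalue and do not have $1$ as an eigenvalue.
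\end{thing}

\begin{thing}
\label{thing:springer}
Let $\Psi$ be any subsystem, let $\theta\in A$ stabilize it, and let $d_1,d_2,\dots$ be the degrees of $W(\Psi)$ on $V$.
Springer's theorem \cite[Theorem 6.2]{Sp} says that there are roots of unity $\epsilon_j$, all equal to $1$ if $\theta=1$, such that for every root of unity $\zeta$,
\[
\max_{a\in\theta W(\Psi)}\dim\ker(a-\zeta\mid V\otimes\mathbf C)=\#\{j\colon\epsilon_j\zeta^{d_j}=1\}.
\]
The sum of these maxima over all $\zeta$ is thus $\sum_jd_j=\dim V+\frac12\#\Psi$.
\end{thing}

\begin{thing}
\label{thing:Dn}
Suppose $\Phi=\{\pm e_i\pm e_j\}$ is of type $\mathrm D_n$ and $W(\Psi)$ permutes the coordinate axes transitively.
Then \emph{either $\Psi=\Phi$ or $\Psi$ spans a hyperplane}.
Indeed, join $i$ to $j$ if $\Psi$ contains one of $\pm e_i\pm e_j$.
This graph is connected.
After changing the signs of some coordinates, $\Psi$ contains $e_i-e_j$ for the edges of a spanning tree, hence for all $i\neq j$.
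If $\Psi$ contains any further root, it contains all of them.
\end{thing}

\begin{lem}
\label{lem:coxeter}
If $W(\Psi)^A$ contains a Coxeter element of $W$, then $\Psi=\Phi$.
\end{lem}

\begin{proof}
For some irreducible component $\Psi_1$ of $\Psi$, an element of $W(\Psi_1)$ has the eigenvalue $e^{2\pi i/h}$.
By \eqref{thing:springer}, $h$ divides a degree of $W(\Psi_1)$, so the Coxeter number $h_1$ of $\Psi_1$ is at least $h$.
We have
\[
\sum_{\alpha\in\Phi}\frac{(x,\alpha)^2}{(\alpha,\alpha)}=h\cdot(x,x),
\]
since both sides are $W$-invariant quadratic forms of trace $\#\Phi$.
For $x\in\Psi_1$, the terms with $\alpha\in\Psi_1$ already contribute $h_1\cdot(x,x)$.
So all other roots are orthogonal to $\Psi_1$, and $\Psi_1=\Phi$ by irreducibility.
\end{proof}

\begin{lem}
\label{lem:jordan}
A subgroup $P\subseteq W$ which contains an $A$-conjugate of every element of $W$ is equal to $W$.
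\end{lem}

\begin{proof}
If $A=W$ or $A=W\times\{\pm1\}$, this is Jordan's lemma that a proper subgroup of a finite group misses some conjugacy class.
Otherwise $\Phi$ is of type $\mathrm D_n$ with $n\geq4$ even.
If $n\geq6$, then $A$ is the group of signed permutations, so $P$ surjects onto $\mathfrak S_n$ by Jordan's lemma.
It also contains a change of exactly two signs, so $P=W$.

Let $n=4$.
After replacing $P$ by an $A$-conjugate, we may assume that it contains a cyclic permutation of the four coordinates.
It also contains an element of order $3$, so it surjects onto $\mathfrak S_4$.
The roots whose reflections lie in $P$ form a nonempty $P$-stable subsystem $\Psi$, and $W(\Psi)$ surjects onto $\mathfrak S_4$ because its image is normal and contains a transposition.
If $\Psi\neq\Phi$, then $P$ stabilizes the line $\Psi^\perp$ by \eqref{thing:Dn}.
This is impossible, because $W$, and hence $P$, contains an element with square $-1$.
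\end{proof}

\begin{lem}
\label{lem:coset}
For each small coset $C$ there is a subgroup $U\subseteq W$, generated by one reflection or by two commuting reflections, with the following property.
If $N$ is a normal subgroup of $W$ containing an $A$-conjugate of $U$, then $Na\not\subseteq C^A$ for every $a\in A$.
\end{lem}

\begin{proof}
Write $C=\theta W(\Psi)$.
If $\Phi$ is not of type $\mathrm B_2$, we can choose pairwise orthogonal roots, one of each length.
Let $U$ be generated by their reflections.
Then $N=W$.
An inclusion $Wa\subseteq C^A$ would give $\#\Phi\leq\#\Psi$ by \eqref{thing:springer}, which is false.

In type $\mathrm B_2$ we have $A=W$, and a long reflection and a short reflection always generate $W$.
So $\Psi$ omits one of the two root lengths.
Let $U$ be generated by the reflection in a root of that length.
The character of $W$ which is $-1$ on the reflections of that length and $1$ on the other reflections is constant on $C^A$, but not on $Na$.
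\end{proof}

\subsection{Maximal tori of \texorpdfstring{$p$}{p}-adic groups}

\begin{thing}
Let $k$ be a finite extension of $\Q_p$ with residue field of order $q$, and let $\deg\colon\Gal_k\to\widehat\Z$ be the unramified quotient.
Let $S$ be an adjoint semisimple group over $k$.
The Galois action on the roots of a maximal torus $T$ of $S$ is a homomorphism $\phi_T$ to the automorphism group of the root system, well defined up to conjugation by the Weyl group.
It lifts the action $\phi_S$ of $\Gal_k$ on the Dynkin diagram.
Call a lift of $\phi_S$ \emph{elliptic} if its image fixes no nonzero vector.
\end{thing}

\begin{lem}
\label{lem:tori}
\mbox{}
\begin{enumerate}
\item If $S$ is quasisplit, every lift of $\phi_S$ is of the form $\phi_T$.
\item For any $S$, every elliptic lift of $\phi_S$ is of the form $\phi_T$.
\item If $S$ is absolutely simple of type $\mathrm D_4$ and the image of $\phi_S$ has order $3$ or $6$, then $S$ is quasisplit.
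\end{enumerate}
\end{lem}

\begin{proof}
These facts are known: (\textit a) is \cite[Lemma 3.6]{LP}, and for (\textit b) see \cite[\S10]{Ko}.
We recall why (\textit b) and (\textit c) hold.
The group $S$ is the twist of its quasisplit inner form $S^*$ by a class in $H^1(k,S^*)$.
Let $Z$ be the center of the simply connected cover of $S^*$.
By Kneser's theorem \cite{Kn}, the map $H^1(k,S^*)\to H^2(k,Z)$ is injective.

Realize an elliptic lift by $T\subseteq S^*$.
The preimage $T^{\mathrm{sc}}$ of $T$ in the cover is anisotropic, so $H^2(k,T^{\mathrm{sc}})=0$ by local duality, and $H^1(k,T)\to H^2(k,Z)$ is onto.
Thus $S$ is a twist of $S^*$ by a cocycle with values in $T$.
Such a twist changes neither $T$ nor $\phi_T$.
In (\textit c), $H^2(k,Z)$ is dual to the Galois invariants of the character group $(\Z/2)^2$ of $Z$, and these vanish.
\end{proof}

\noindent
The next proposition is what allows us to start from an arbitrary place.

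\begin{prop}
\label{prop:local}
Let $S$ be absolutely simple with root system $\Phi$, and let $k_*$ be the extension of $k$ cut out by $\phi_S$.
Then $S$ has a maximal torus $T_0$, whose splitting field $k_0$ is unramified over $k_*$, with the following property.
For every subsystem $\Psi\neq\Phi$, there are a maximal torus $T$ of $S$ and an element $\tau\in\Gal_{k_0}$ such that $\phi_T(\tau)\notin W(\Psi)^A$.
\end{prop}

\begin{proof}
We specify tori by the homomorphisms $\phi_T$, using Lemma \ref{lem:tori}.
In the first three cases we find $T$ such that $\phi_T(\Gal_{k_0})$ contains a Coxeter element $c$.
This suffices by Lemma \ref{lem:coxeter}, and such a lift is automatically elliptic.

\smallskip
\emph{Case 1: $k_*|k$ is unramified.}
Let $\theta W$ be the image of Frobenius in $A/W$.
This coset contains an element without eigenvalue $1$, namely a twisted Coxeter element \cite[\S7]{Sp}.
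Sending Frobenius to that element defines an unramified torus $T_0$, and $\Gal_{k_0}$ contains the inertia group of $k$.

Write $h=h'h''$ with $h'$ prime to $p$ and $h''$ a power of $p$.
By local class field theory, $k$ has a totally ramified cyclic extension of degree $h''$.
Take its composite with the maximal unramified extension of $k$ and with an $h'$-th root of a uniformizer.
The result is Galois over $k$, with group $\Z/h\rtimes\widehat\Z$ and inertia group $\Z/h$.
Frobenius acts on $\Z/h$ through an integer $j$ with $j\equiv q\bmod h'$ and $j\equiv1\bmod h''$.
Now $c^j$ is conjugate to $c$ in $W$, as the characters of $W$ are rational \cite[\S8]{Sp}, and so is $\theta c\theta^{-1}$.
Hence there is $b\in\theta W$ with $bcb^{-1}=c^j$.
Define $\phi_T$ by sending a generator of $\Z/h$ to $c$ and $1\in\widehat\Z$ to $b$.

\smallskip
\emph{Case 2: $k_*|k$ is ramified and $-1\notin W$.}
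Here $A=W\times\{\pm1\}$, and $k_*$ is cut out by a ramified character $\chi\colon\Gal_k\to\{\pm1\}$.
The lift $\phi_{T_0}=\chi$ is elliptic, and $k_0=k_*$.
Since $\deg$ is surjective on $\Gal_{k_*}$, we may take $\phi_T=\chi\cdot c^{\deg}$.

\smallskip
In the remaining cases, $k_*|k$ is ramified and $\Phi$ is of type $\mathrm D_n$ with $n\geq4$ even.

\smallskip
\emph{Case 3: $[k_*:k]$ is $3$ or $6$.}
Then $n=4$ and $S$ is quasisplit.
Let $\phi_{T_0}$ be the lift of $\phi_S$ preserving a base of $\Phi$, so that $k_0=k_*$.
Let $c$ be the product of the simple reflections with the central node first.
It has order $6$ and commutes with the image of $\phi_{T_0}$.
The field $k_*$ does not contain the unramified cubic extension of $k$, and it contains at most one quadratic extension of $k$.
So there is a homomorphism $\chi\colon\Gal_k\to\Z/3\times\Z/2=\Z/6$ which is surjective on $\Gal_{k_*}$.
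Take $\phi_T=\phi_{T_0}\cdot c^\chi$.

\smallskip
\emph{Case 4: $[k_*:k]=2$.}
Let $\chi\colon\Gal_k\to\Z/2$ cut out $k_*$.
Choose coordinates in which $\phi_S$ is the image of $\theta^\chi$, where $\theta$ changes the sign of $e_n$.
The lift $\phi_{T_0}=\theta^\chi(-1)^{\deg}$ is elliptic, and $k_0$ is the unramified quadratic extension of $k_*$.
Let $c\in W$ be given by $e_1\mapsto e_2\mapsto\dots\mapsto e_{n-1}\mapsto-e_1$ and $e_n\mapsto-e_n$.
It commutes with $\theta$, and the lift $\theta^\chi c^{\deg}$ is elliptic.
The image of $\Gal_{k_0}$ under this lift contains $c^2$, which permutes the first $n-1$ axes cyclically because $n-1$ is odd.

We construct another lift, under which the image of $\Gal_{k_0}$ contains an element without eigenvalue $1$.
If $p=2$, then $k^\times/k^{\times2}$ has order at least $8$, so there is a character $\chi'\colon\Gal_k\to\{\pm1\}$ which is nontrivial on $\Gal_{k_0}$.
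Then $\theta^\chi\chi'$ works.
If $p$ is odd, let $u$ be a product of disjoint negative cycles, of lengths $(2,\dots,2)$ if $n\equiv2\bmod4$ and of lengths $(4,2,\dots,2)$ if $4\mid n$.
The number of cycles is odd, so $u\in\theta W$.
The eigenvalues of $u$ have order $4$ or $8$.
As $q$ is odd, $u^q$ has the same signed cycle type as $u$, so $bub^{-1}=u^q$ for a signed permutation $b$.
Replacing $b$ by $bu$ if necessary, we can place $b$ in either of the cosets $W$ and $\theta W$.
We thus obtain a tamely ramified lift of $\phi_S$ sending a generator of tame inertia to $u$ and a Frobenius element to $b$.
The image of $\Gal_{k_0}$ contains $u^2$, which has no eigenvalue $1$.

Suppose $W(\Psi)^A$ contains the images of $\Gal_{k_0}$ under both lifts.
Then $\Psi$ spans $V$, and after translating $\Psi$ by $A$ we may assume $c^2\in W(\Psi)$.
Some root of $\Psi$ involves $e_n$, so $W(\Psi)$ is transitive on the axes.
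Therefore $\Psi=\Phi$ by \eqref{thing:Dn}.
\end{proof}

\subsection{Generic characteristic polynomials}

\begin{thing}
\label{thing:g}
Fix $m\geq1$.
Let $\wt\Phi$ be the orthogonal sum of $m$ copies $\Phi_1,\dots,\Phi_m$ of $\Phi$.
It has Weyl group $\wt W=W_1\times\dots\times W_m$ and automorphism group $\wt A=A\wr\mathfrak S_m$.
For $a\in\wt A$, let $s\geq1$ be minimal with $a^s\Phi_i=\Phi_i$.
We call $a^s|_{\Phi_i}\in A$ the \emph{return map} of $a$ on $\Phi_i$.
Conjugating $a$ in $\wt A$ permutes its return maps and conjugates them in $A$.

Let $\fg$ be the split Lie algebra over $\Q$ with root system $\wt\Phi$, and let $r$ be its rank.
Put $\Int(\fg)=\Aut(\fg)^\circ\subseteq\GL(\fg)$, and let $\Ts$ be a split maximal torus of $\Int(\fg)$.
\end{thing}

\noindent
The following is a variant of the regularity conditions in \cite[\S4]{LP} and \cite[\S2.2]{HZ}.

\begin{defn}
Let $F$ be a field of characteristic $0$.
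A family $(x_\alpha)$ in $\ol F{}^\times$, indexed by $\wt\Phi\cup\{0\}$, is \emph{multiplicative} if $x_0=1$ and $x_\alpha x_\beta x_\gamma=1$ whenever $\alpha+\beta+\gamma=0$.
It is a \emph{marking} if, in addition, $x_\alpha x_\beta x_\gamma$ has infinite order whenever $\alpha+\beta+\gamma\neq0$.
The \emph{polynomial} of the family is $(z-1)^r\prod_{\alpha\in\wt\Phi}(z-x_\alpha)$.
An element of $F[z]$ is \emph{generic} if it is the polynomial of a marking.
\end{defn}

\begin{thing}
\label{thing:phiP}
The members of a marking $x$ are distinct.
So if $y$ is a multiplicative family with the same polynomial, then $y_\alpha=x_{a\alpha}$ for a unique permutation $a$ of $\wt\Phi\cup\{0\}$ fixing $0$.
This permutation preserves the relations $\alpha+\beta+\gamma=0$.
By induction on the height of a root, it is linear.
Thus $a\in\wt A$, and $y$ is a marking.
A generic $P\in F[z]$ therefore defines a homomorphism
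\[
\phi_P\colon\Gal_F\to\wt A,\qquad\sigma(x_\alpha)=x_{\phi_P(\sigma)\alpha},
\]
well defined up to conjugation in $\wt A$.
It has the following properties.
\begin{enumerate}
\item
It is compatible with extension of $F$.
Raising the roots of $P$ to a fixed positive power gives a generic polynomial with the same $\phi_P$.
\item
The characteristic polynomial of any element of $\Int(\fg)(\ol F)$ is the polynomial of a multiplicative family $(\alpha(t))$, where $t$ is the semisimple part.
Suppose the element is an $F$-point of an $F$-form $H$ of $\Int(\fg)$, and its polynomial $P$ is generic.
If $T$ is a maximal torus of $H$ containing $t$, then $\phi_P=\phi_T$, because $\sigma(\alpha(t))=({}^\sigma\!\alpha)(t)$.
\end{enumerate}
\end{thing}

\begin{lem}
\label{lem:krasner}
Let $F$ be a finite extension of $\Q_\ell$.
Let $P,P'\in F[z]$ be polynomials of multiplicative families whose members are all congruent to $1$ modulo $\ell^2$.
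If $P$ is generic and $P'$ is sufficiently close to $P$, then $P'$ is generic and $\phi_{P'}$ is conjugate to $\phi_P$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be the families of $P$ and $P'$.
Let $\delta>0$ be the minimum of $|x_\alpha x_\beta x_\gamma-1|$ over the triples with nonzero sum.
Then distinct members of $x$ are at distance at least $\delta$.
By continuity of roots, for $P'$ close to $P$ there is a permutation $a$ fixing $0$ with $|y_\alpha-x_{a\alpha}|<\delta$ for all $\alpha$.
It preserves the relations $\alpha+\beta+\gamma=0$, so $a\in\wt A$, and after relabeling we may assume $a=1$.
If $\alpha+\beta+\gamma\neq0$, then $y_\alpha y_\beta y_\gamma$ differs from $1$ and is congruent to $1$ modulo $\ell^2$, so it has infinite order.
Finally, $\sigma(y_\alpha)$ is a member of $y$ at distance less than $\delta$ from $x_{\phi_P(\sigma)\alpha}$, so it equals $y_{\phi_P(\sigma)\alpha}$.
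\end{proof}

\subsection{Representations on \texorpdfstring{$\fg$}{g}}

\begin{defn}
Let $\Gamma$ be a profinite group, let $\rho\colon\Gamma\to\Aut(\fg)(\ol{\Q_\ell})$ be a homomorphism, and let $M$ be the Zariski closure of its image.
Call $\rho$ \emph{admissible} if $M^\circ$ is reductive of rank $r$ and $M$ permutes the simple ideals of $\fg_{\ol{\Q_\ell}}$ transitively.
Call it \emph{full} if moreover $M^\circ=\Int(\fg)$.
Its \emph{trace field} is the finite extension of $\Q_\ell$ generated by its traces on $\fg$.
This field contains the coefficients of the characteristic polynomials of all $\rho(\gamma)$.
\end{defn}

\noindent
The first assertion of the next lemma belongs to the structure theory of compact linear groups developed by Pink \cite{Pink}.
We include a direct proof.

\begin{lem}
\label{lem:form}
Let $\rho$ be full, with trace field $k$.
The Lie algebra $\fh$ of the $\ell$-adic Lie group $\rho(\Gamma)$ is a $k$-form of $\fg_{\ol{\Q_\ell}}$, and $\rho(\Gamma)$ is an open subgroup of $\Aut(\fh)(k)$.
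For each maximal torus $T$ of the $k$-group $H=\Aut(\fh)^\circ$, some $\rho(\gamma)$ has a generic characteristic polynomial $P$ with $\phi_P=\phi_T$.
\end{lem}

\begin{proof}
Choose a finite extension $k_1|\Q_\ell$ with $\rho(\Gamma)\subseteq\Aut(\fg)(k_1)$.
Identifying $\fg$ with its algebra of derivations, we view $\fh$ as a nonzero $\Gamma$-stable $\Q_\ell$-subalgebra of $\fg_{k_1}$.
Then
\[
\ol\fh\coloneqq\fh\otimes_{\Q_\ell}\ol{\Q_\ell}\ \subseteq\bigoplus_{\iota\colon k_1\to\ol{\Q_\ell}}\fg_\iota,
\]
where $\fg_\iota$ is $\fg_{\ol{\Q_\ell}}$ with $\Gamma$ acting through $\iota\circ\rho$.
Each $\fg_\iota$ is an irreducible $\Gamma$-module, so each projection $\ol\fh\to\fg_\iota$ is onto.
Hence $\ol\fh$ is semisimple, and it is the direct sum of its minimal $\Gamma$-stable ideals.
Each projection maps one of these ideals isomorphically onto $\fg_\iota$ and kills the others, and every ideal arises in this way.
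Distinct ideals are non-isomorphic $\Gamma$-modules, since an isomorphism would commute with the adjoint action of $\fh$.
So the ideals correspond to the Galois conjugates of the character of $\rho$.
There are $[k:\Q_\ell]$ of them, permuted transitively by $\Gal_{\Q_\ell}$.

It follows that $k'=\End_\Gamma(\fh)$ is a field of degree $[k:\Q_\ell]$, and that $\dim_{k'}\fh=\dim\fg$.
The inclusion of $\fh$ in $\fg_{\ol{\Q_\ell}}$ extends to a projection of $\ol\fh$ onto one of the ideals, on which $k'$ acts by scalars.
This identifies $k'$ with a subfield of $\ol{\Q_\ell}$ and $\fh$ with a $k'$-subspace spanning $\fg_{\ol{\Q_\ell}}$.
Thus $\fh$ is a $\Gamma$-stable $k'$-form, so $k\subseteq k'$, and $k=k'$ by degrees.
The group $\rho(\Gamma)$ is open in $\Aut(\fh)(k)$ because both have Lie algebra $\fh$.

Finally, every open subgroup of $T(k)$ is Zariski-dense in $T$.
So $\rho(\Gamma)\cap T(k)$ contains an element $t$ such that all $\alpha(t)$ are congruent to $1$ modulo $\ell^2$, and $\alpha(t)\beta(t)\gamma(t)\neq1$ whenever $\alpha+\beta+\gamma\neq0$.
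Its polynomial is generic, and (\ref{thing:phiP}.\textit b) applies.
\end{proof}

\begin{lem}
\label{lem:obstruction}
Let $\rho$ be admissible but not full, with trace field $k$, and let $\sigma\in\Gal_k$.
There is a small coset $C$ such that, whenever the characteristic polynomial $P$ of some $\rho(\gamma)$ is generic, all return maps of $\phi_P(\sigma)$ lie in $C^A$.
\end{lem}

\begin{proof}
After conjugating $\rho$ by an element of $\Int(\fg)(\ol{\Q_\ell})$, we may assume $\Ts\subseteq M^\circ$.
The roots of $M^\circ$ form a proper subsystem $\wt\Psi=\Psi_1\sqcup\dots\sqcup\Psi_m$ of $\wt\Phi$, where $\Psi_i\subseteq\Phi_i$.
The group $M^\circ$ is generated by $\Ts$ and the corresponding root groups, so it is defined over $\Q$.

Suppose $g\in\GL(\fg)(\ol{\Q_\ell})$ normalizes $M^\circ$.
Some element of $M^\circ g$ normalizes $\Ts$.
That element permutes the weights of $\Ts$ on $\fg$ and the roots of $M^\circ$.
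In this way we get a homomorphism
\[
g\mapsto[g]\in\mathrm{Stab}_{\wt A}(\wt\Psi)/W(\wt\Psi)
\]
on the normalizer of $M^\circ$.
Since $\Ts$ is split, $[\sigma(g)]=[g]$.

The representations $\rho$ and $\sigma\circ\rho$ are semisimple and have the same character.
So $\sigma\circ\rho=g\rho g^{-1}$ for some $g\in\GL(\fg)(\ol{\Q_\ell})$.
Then $gM^\circ g^{-1}=\sigma(M^\circ)=M^\circ$, and $[g]$ commutes with $[\rho(\gamma)]$ for every $\gamma\in\Gamma$.
Write $[g]^{-1}=\Theta W(\wt\Psi)$, and let $\theta_i$ be the return map of $\Theta$ on $\Phi_i$.
The return map on $\Phi_i$ of any element of $\Theta W(\wt\Psi)$ lies in $\theta_iW(\Psi_i)$.
Given $i$, admissibility provides a representative $b$ of some $[\rho(\gamma)]$ with $b\Phi_1=\Phi_i$.
We have $b\Theta b^{-1}\in\Theta W(\wt\Psi)$, so $b$ carries $\Psi_1$ to $\Psi_i$ and $\theta_1W(\Psi_1)$ to $\theta_iW(\Psi_i)$.
Hence $C=\theta_1W(\Psi_1)$ is a small coset, and all return maps of all elements of $[g]^{-1}$ lie in $C^A$.

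Now let $\rho(\gamma)$ have a generic polynomial $P$.
By (\ref{thing:phiP}.\textit a) we may replace $\gamma$ by a power and assume $\rho(\gamma)\in M^\circ$.
Choose $n\in M^\circ$ such that $t=n\rho(\gamma)_{\mathrm{ss}}n^{-1}$ lies in $\Ts$.
Then $\sigma(t)=g'tg'^{-1}$, where $g'=\sigma(n)gn^{-1}\in M^\circ g$.
The torus $\Ts$ is the connected centralizer in $M^\circ$ of both $t$ and $\sigma(t)$, so $g'$ normalizes it.
Since $\sigma(\alpha(t))=\alpha(g'tg'^{-1})$, the marking $(\alpha(t))$ gives $\phi_P(\sigma)\in[g]^{-1}$.
\end{proof}

\section{Theorem \texorpdfstring{\ref{thm:A}}{A}}

\subsection{Compatible collections}
\label{subsec:compatible}

For $K=\Q$, connected $G$ and values in $G(\Q_\ell)$, the following is \cite[Definition 3.1.1]{HZ}, which is modeled on \cite[Definition 6.5]{LP}.

\begin{defn}
\label{defn:compatible}
Let $\Gamma$ be a profinite group with a subset $\cF$, and let $\Lambda$ be a set of finite places of $K$.
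A collection $\{\rho_\lambda\colon\Gamma\to G(\ol{K_\lambda})\}_{\lambda\in\Lambda}$ is \emph{compatible} if one can attach to each $f\in\cF$ a finite set $\cS_f$ of primes in such a way that:
\begin{enumerate}
\item
for each $f\in\cF$, the images of $\rho_\lambda(f)$ in $G/\!\!/G$, for $\lambda$ not above $\cS_f$, come from a single point of $(G/\!\!/G)(K)$;
\item
for each finite set $\cS$ of primes, $\cF^\cS=\{f\in\cF\colon\cS_f\cap\cS=\varnothing\}$ is dense in $\Gamma$.
\end{enumerate}
We write $M_\lambda$ for the Zariski closure of $\rho_\lambda(\Gamma)$ in $G_{\ol{K_\lambda}}$.
\end{defn}

\noindent
The theorem will be reduced to the following situation, in which only the characteristic polynomials on $\fg$ are remembered.

\begin{thing}
\label{thing:setting}
Let $\fg$ be as in \eqref{thing:g}.
Let $\cL$ be a set of primes of Dirichlet density $1$, and let $\cV$ be a set of finite places of $\ol\Q$ containing all places above $\cL$.
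Let $(\Gamma,\cF,\cS_f)$ satisfy (\ref{defn:compatible}.\textit b).
A \emph{collection of adjoint type} consists of admissible representations
\[
\rho_v\colon\Gamma\to\Aut(\fg)(\ol\Q_v)\qquad(v\in\cV)
\]
and polynomials $P_f$ for $f\in\cF$, all with coefficients in one number field, such that $P_f$ is the characteristic polynomial of $\rho_v(f)$ whenever $v$ is not above $\cS_f$.
A prime is \emph{bad} if it lies below some $v\in\cV$ for which $\rho_v$ is not full.

Fix such a collection for the rest of \S\ref{subsec:compatible}.
\end{thing}

\begin{thing}
\label{thing:E}
Choose $\cS$ so that the field $E$ generated by the coefficients of the $P_f$ with $f\in\cF^\cS$ has minimal degree, and replace $\cF$ by $\cF^\cS$.
Then for every finite set $\cS'$, the coefficients of the $P_f$ with $f\in\cF^{\cS'}$ generate $E$.
Taking $\cS'=\{\ell\}$ and using continuity, we obtain two facts.
\begin{enumerate}
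\item
The trace field of $\rho_v$ is $E_v$.
\item
If $\ell$ splits completely in $E$, and $v,v'\in\cV$ induce different places of $E$ above $\ell$, then the $\Q_\ell$-valued characters of $\rho_v$ and $\rho_{v'}$ are different.
\end{enumerate}

Call $f\in\cF$ \emph{generic} if $P_f$ is, and put $\phi_f=\phi_{P_f}\colon\Gal_E\to\wt A$.
Let $L_f$ be the Galois closure over $\Q$ of the splitting field of $P_f$ over $E$.
The degrees $[L_f:\Q]$ are bounded by an integer $d$ independent of $f$.

Say that a homomorphism $\psi\colon\Gal_{E_v}\to\wt A$ \emph{occurs at $v$} if some $\rho_v(\gamma)$ has a generic characteristic polynomial $P\in E_v[z]$ with $\phi_P$ conjugate to $\psi$.
For instance, the restriction of $\phi_f$ occurs at every $v\in\cV$ not above $\cS_f$.
\end{thing}

\noindent
The next lemma is a version of \cite[Proposition 7.3]{LP} which allows several places with the same residue characteristic.

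\begin{lem}
\label{lem:prescribe}
Let $v_1,\dots,v_n\in\cV$ induce distinct places of $E$, with residue characteristics $\ell_1,\dots,\ell_n$.
Whenever $\ell_i=\ell_j$ with $i\neq j$, assume that $\ell_i$ splits completely in $E$ and that $\rho_{v_i}$ and $\rho_{v_j}$ are full.
If $\psi_i$ occurs at $v_i$ for each $i$, then there is a generic $f\in\cF$ such that $\phi_f|_{\Gal_{E_{v_i}}}$ is conjugate to $\psi_i$ for each $i$.
\end{lem}

\begin{proof}
Choose an open subgroup $\Gamma'\subseteq\Gamma$ such that each $\rho_{v_i}(\Gamma')$ is a pro-$\ell_i$ subgroup of $\Int(\fg)(\ol\Q_{v_i})$ whose elements have all eigenvalues congruent to $1$ modulo $\ell_i^2$.
We claim that the image $\Pi$ of $\Gamma'$ in $\prod_i\rho_{v_i}(\Gamma)$ is open.
Since $\Pi$ is the product of its Sylow subgroups, it suffices to check this when all $\ell_i$ equal one prime $\ell$, and we may assume $n>1$.
By Lemma \ref{lem:form} and \eqref{thing:E}, the Lie algebras $\fh_i$ of the groups $\rho_{v_i}(\Gamma)$ are then irreducible, pairwise non-isomorphic $\Q_\ell[\Gamma]$-modules.
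The submodule $\Lie\Pi\subseteq\bigoplus_i\fh_i$ surjects onto each summand, so it is the whole sum.
This proves the claim.

Let $\gamma_i\in\Gamma$ exhibit the occurrence of $\psi_i$.
By the claim, there are $j\geq1$ and $\gamma\in\Gamma'$ with $\rho_{v_i}(\gamma)=\rho_{v_i}(\gamma_i)^j$ for all $i$.
By \eqref{thing:phiP} and Lemma \ref{lem:krasner}, any $f\in\Gamma'\cap\cF^{\{\ell_1,\dots,\ell_n\}}$ close enough to $\gamma$ has the required property.
\end{proof}

\begin{thing}
For $\sigma\in\Gal_\Q$, put $\sigma^\sharp=\sigma^e$, where $e\geq1$ is minimal with $\sigma^e\in\Gal_E$.
For a small coset $C$ and a generic $f$, define
\[
B_{C,f}=\{\sigma\in\Gal_\Q\colon\text{all return maps of }\phi_f(\sigma^\sharp)\text{ lie in }C^A\},
\qquad
B_C=\bigcap_{f\text{ generic}}B_{C,f}.
\]
Each $B_{C,f}$ is a union of cosets of $\Gal_{L_f}$ and is stable under conjugation by $\Gal_E$.
\end{thing}

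\begin{lem}
\label{lem:null}
Let $L_0|\Q$ be a finite Galois extension.
Suppose $B_C\cap\Gal_{L_0}$ has empty interior for every small coset $C$.
Then the bad primes which split completely in $L_0$ have natural density $0$.
\end{lem}

\begin{proof}
Fix $C$.
We construct finite sets $\cF_{C,n}$ of generic elements such that
\[
Y_{C,n}=\Gal_{L_0}\cap\bigcap_{f\in\cF_{C,n}}B_{C,f}
\]
has Haar measure at most $(1-1/d)^n$ in $\Gal_\Q$.
Begin with $\cF_{C,0}=\varnothing$.
The set $Y_{C,n}$ is a finite union of cosets of $\Gal_L$ for some finite Galois extension $L|\Q$.
By hypothesis, each of these cosets contains an element $\sigma$ lying outside $B_{C,f}$ for some $f$.
Then $\sigma\Gal_{LL_f}$ is disjoint from $B_{C,f}$ and makes up at least the fraction $1/d$ of that coset.
Adding one such $f$ for each coset gives $\cF_{C,n+1}$.

Let $Y_n$ be the union of all $\Gal_\Q$-conjugates of all the $Y_{C,n}$.
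It is open and closed.
Each $Y_{C,n}$ has at most $[E:\Q]$ conjugates and there are finitely many $C$, so the measure of $Y_n$ tends to $0$.

Let $\ell$ be a bad prime which splits completely in $L_0$ and lies in none of the sets $\cS_f$ with $f\in\bigcup_C\cF_{C,n}$.
Choose $v\mid\ell$ with $\rho_v$ not full, and a Frobenius element $\sigma\in D_v$.
Then $\sigma\in\Gal_{L_0}$ and $\sigma^\sharp\in\Gal_{E_v}$, so Lemma \ref{lem:obstruction} gives $\sigma\in Y_n$.
By Chebotarev's theorem, the upper natural density of the primes in question is at most the measure of $Y_n$, for every $n$.
\end{proof}

\subsection{Statement and proof}
\label{subsec:thm-A}

\begin{thm}
\label{thm:main}
Let $G$ be a reductive group over a number field $K$, and let $\{\rho_\lambda\}_{\lambda\in\Lambda}$ be compatible in the sense of Definition \ref{defn:compatible}.
Assume that $\Lambda$ contains all places above a set $\cL$ of primes of Dirichlet density $1$, and that $M_{\lambda_0}=G$ for some $\lambda_0\in\Lambda$.
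Then the set of primes below $\{\lambda\in\Lambda\colon M_\lambda\neq G\}$ has natural density $0$.
\end{thm}

\noindent
The proof has three steps.
\begin{enumerate}[label=\arabic*.]
\item Reduce to the following claim: if a collection of adjoint type has one full member, then its bad primes have natural density $0$.
\item Using the full member, find a number field $L_0$ such that the bad primes which split completely in $L_0$ have density $0$.
\item Using the primes that split in $L_0$ and are not bad, show that every $B_C$ has empty interior.
\end{enumerate}

\begin{proof}[Step 1]
Let $\cV$ be the set of places of $\ol\Q$ above $\Lambda$.
For $v\in\cV$ above $\lambda$, identify $\ol{K_\lambda}$ with $\ol\Q_v$ over $K_\lambda$, and write $\rho_v$ and $M_v$ accordingly.
Fix a place $v_0$ above $\lambda_0$.
We use only the following consequence of (\ref{defn:compatible}.\textit a).
For each linear representation $\xi$ of $G_{\ol\Q}$, the characteristic polynomial of $\xi(\rho_v(f))$ is independent of $v$ not above $\cS_f$, and it has coefficients in a number field depending only on $\xi$.

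By Mostow's theorem \cite{Mo}, $M_v$ is the semidirect product of its unipotent radical and a reductive subgroup.
Composing $\rho_v$ with the projection to this subgroup changes none of these characteristic polynomials, nor the truth of the statement $M_v=G$.
So we may assume that every $M_v$ is reductive.

Next, $M_v$ meets every component of $G$ and contains a maximal torus of $G$.
This is Serre's result quoted in the introduction, and we recall the argument.
If $\xi$ is the regular representation of the component group of $G_{\ol\Q}$, then the characters of $\xi\circ\rho_v$ and $\xi\circ\rho_{v_0}$ are locally constant and agree on a dense set.
So these representations have the same kernel, and their images have the same order.
If $\xi$ is faithful, the rank of $M_v^\circ$ is the dimension of the Zariski closure of the set of characteristic polynomials of $\xi(M_v)$.
This closure can be computed from the elements of $\cF^\cS$, where $\cS$ consists of the residue characteristics of $v$ and $v_0$.
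It therefore has the same dimension for $v$ and $v_0$.

The group $G_{\ol\Q}$ permutes the simple ideals of the derived algebra of $\Lie G_{\ol\Q}$.
The sum of the ideals in an orbit is isomorphic to $\fg_{\ol\Q}$ for some $\fg$ as in \eqref{thing:g}, and it affords a representation $\xi\colon G_{\ol\Q}\to\Aut(\fg)_{\ol\Q}$.
By the preceding paragraphs, $\{\xi\circ\rho_v\}_v$ is a collection of adjoint type, and it is full at $v_0$.
Suppose that $\xi\circ\rho_v$ is full for each of the finitely many orbits.
Then $\Lie M_v$ contains the Lie algebra of a maximal torus of $G$ and all of its root spaces.
Hence $M_v^\circ=G^\circ$, and so $M_v=G$.
The theorem thus follows from the claim.
\renewcommand{\qedsymbol}{}
\end{proof}

\noindent
From now on, $\{\rho_v\}_{v\in\cV}$ is a collection of adjoint type which is full at $v_0$, and we use the notation of \S\ref{subsec:compatible}.

\begin{proof}[Step 2]
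Put $k=E_{v_0}$, and let $H$ be the $k$-group given by Lemma \ref{lem:form}.
The group $\Gamma$ acts on $H$ by automorphisms defined over $k$, transitively on the geometric simple factors.
Its action on the Dynkin diagram commutes with that of $\Gal_k$.
Consequently the geometric simple factors have a common field of definition $k'$, over which they are all isomorphic to one absolutely simple group $S$.
Thus $H$ is a power of $\Res_{k'|k}S$.
Moreover, an element of $\Gal_k$ which fixes one component of the diagram pointwise fixes the whole diagram pointwise.
So the extension $k'_*$ of $k'$ cut out by $\phi_S$ is Galois over $k$.

For a maximal torus $T$ of $S$, let $\widehat T\subseteq H$ be the corresponding power of $\Res_{k'|k}T$.
The homomorphism $\phi_{\widehat T}$ occurs at $v_0$ by Lemma \ref{lem:form}.
For $\tau\in\Gal_{k'}$, one of the return maps of $\phi_{\widehat T}(\tau)$ is $\phi_T(\tau)$.

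Apply Proposition \ref{prop:local} to $S$ over $k'$, obtaining $T_0$ and $k_0$.
Since $k_0$ is unramified over $k'_*$, it is Galois over $k$, and so it splits $\widehat T_0$.
By Lemma \ref{lem:prescribe} there is a generic $f_0$ such that $\phi_{f_0}|_{\Gal_k}$ is conjugate to $\phi_{\widehat T_0}$.
In particular,
\[
\Gal_{k_0}\subseteq\ker\phi_{f_0}.
\]
Put $L_0=L_{f_0}$.
By Lemma \ref{lem:null}, it suffices to show that $B_C\cap\Gal_{L_0}$ has empty interior for each small coset $C=\theta W(\Psi)$.

If $1\notin C$, then $B_{C,f_0}\cap\Gal_{L_0}$ is empty.
So assume $C=W(\Psi)$.
Proposition \ref{prop:local} and Lemma \ref{lem:prescribe} provide $\tau\in\Gal_{k_0}$ and a generic $f_1$ such that some return map of $\phi_{f_1}(\tau)$ lies outside $C^A$.
Let $\sigma\in\Gal_{L_0}$, and let $L|\Q$ be a finite Galois extension containing $L_{f_0}L_{f_1}$.
We must find an element of $\sigma\Gal_L$ outside $B_C$.

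By Chebotarev's theorem, there are places $v_1,v_2,v_3$ above three distinct primes of $\cL\smallsetminus(\cS_{f_0}\cup\cS_{f_1})$, and elements $\sigma_i\in D_{v_i}$, such that
\[
\sigma_1\in\sigma\Gal_L,\qquad\sigma_2,\sigma_3\in\tau\Gal_L.
\]
Each $\sigma_i$ fixes $E$, so it lies in $\Gal_{E_{v_i}}$.
By Lemma \ref{lem:prescribe}, there is a generic $f$ such that $\phi_f$ agrees up to conjugation with $\phi_{f_0}$ at $v_1$ and at $v_2$, and with $\phi_{f_1}$ at $v_3$.
Then $\phi_f(\sigma_1)=\phi_f(\sigma_2)=1$, and $\phi_f(\sigma_3)$ is conjugate to $\phi_{f_1}(\tau)$.
The element $\sigma_1\sigma_2^{-1}\sigma_3$ therefore lies in $\sigma\Gal_L$ but not in $B_{C,f}$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3]
Fix a small coset $C$, an element $\sigma\in\Gal_\Q$, and a finite Galois extension $L|\Q$ containing $L_0$.
We will find an element of $\sigma\Gal_L$ outside $B_C$.
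Lemma \ref{lem:null}, applied with $\Q$ in place of $L_0$, then finishes the proof.

By Step 2, infinitely many primes $\ell\in\cL\smallsetminus\cS_{f_0}$ split completely in $L$ and are not bad.
Let $v$ lie above such a prime.
Then $E_v=\Q_\ell$ and $D_v\subseteq\Gal_L$.
Let $H_v$ be the $\Q_\ell$-group attached to $\rho_v$ by Lemma \ref{lem:form}.
A power of $\rho_v(f_0)$ lies in $H_v(\Q_\ell)$, and its characteristic polynomial is generic and splits over $\Q_\ell$.
So $H_v$ is split, by (\ref{thing:phiP}.\textit b).
By Lemmas \ref{lem:tori} and \ref{lem:form}, \emph{every} homomorphism $D_v\to\wt W$ occurs at $v$.
Note that $D_v$ surjects onto $(\Z/2)^2$ and onto every finite cyclic group.

Choose places $v$ and $v_w$, for $w\in W$, above $\#W+1$ distinct primes of this kind.
Write $\sigma^\sharp=\sigma^e$ with $e$ minimal.
The places $v,\sigma v,\dots,\sigma^{e-1}v$ induce distinct places of $E$.
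Indeed, if $\sigma^iv=\eta\sigma^jv$ with $\eta\in\Gal_E$, then $\eta\sigma^{j-i}\in D_{\sigma^iv}\subseteq\Gal_L\subseteq\Gal_E$, so $e$ divides $j-i$.
Let $U$ be the group attached to $C$ by Lemma \ref{lem:coset}.
By Lemma \ref{lem:prescribe}, there is a generic $f$ with the following properties.
\begin{enumerate}
\item $\phi_f(D_v)$ is conjugate to $U\times1\times\dots\times1$.
It is therefore an $A$-conjugate of $U$ inside one factor $W_i$ of $\wt W$.
\item $\phi_f$ is trivial on $D_{\sigma^jv}=\sigma^jD_v\sigma^{-j}$ for $0<j<e$.
\item $\phi_f(D_{v_w})$ contains a conjugate of $(w,\dots,w)$, for every $w\in W$.
\end{enumerate}
Consider the group
\[
J=\{\nu\in\Gal_L\colon\phi_f(\sigma^j\nu\sigma^{-j})=1\text{ for }0<j<e\}.
\]
It is normal in $\Gal_L$, and it contains $D_v$ by (\textit b).
By (\textit a), the group $N=\phi_f(J)\cap W_i$ contains an $A$-conjugate of $U$.
It is normalized by $\phi_f(\Gal_L)\cap\wt W$, and the latter group surjects onto $W_i$ by (\textit c) and Lemma \ref{lem:jordan}.
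Hence $N$ is normal in $W_i$.

For $\nu\in J$ we have $\nu\sigma\in\sigma\Gal_L$ and
\[
(\nu\sigma)^\sharp=(\nu\sigma)^e=\nu\cdot(\sigma\nu\sigma^{-1})\cdots(\sigma^{e-1}\nu\sigma^{1-e})\cdot\sigma^e,
\]
so $\phi_f((\nu\sigma)^\sharp)=\phi_f(\nu)\phi_f(\sigma^\sharp)$.
Let $a$ be the return map of $\phi_f(\sigma^\sharp)$ on $\Phi_i$.
An element $u\in N$ acts trivially on the other components, so the return map of $u\phi_f(\sigma^\sharp)$ on $\Phi_i$ is $ua$.
By Lemma \ref{lem:coset} we can choose $u\in N$ with $ua\notin C^A$.
If $\nu\in J$ satisfies $\phi_f(\nu)=u$, then $\nu\sigma\notin B_{C,f}$.
\end{proof}

\section{Theorem \texorpdfstring{\ref{thm:B}}{B}}
\label{sec:B}

Each construction in this section takes $\Gamma$ to be a product $\prod_\ell\Gamma_\ell$ of compact groups $\Gamma_\ell\subseteq G(\Q_\ell)$, with $\rho_\ell$ the projection.
They are in the spirit of the counterexamples of \cite[\S10]{LP}.

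\subsection{Large exceptional sets}
\label{subsec:thm-B}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix an embedding $G\subseteq\GL_n$ and a maximal torus $T$ of $G$, with splitting field $F_0$.
The closure of $G(\Q)$ in $\prod_\ell G(\Q_\ell)$, for the product topology, has finite index \cite[\S7.3]{PR} and is therefore open.
So it contains a product $\prod_\ell U_\ell$ of compact open subgroups with $U_\ell=G(\Q_\ell)\cap\GL_n(\Z_\ell)$ for almost all $\ell$.
Choose $x_1\geq2$ such that $U_\ell$ contains the maximal compact subgroup of $T(\Q_\ell)$ for all $\ell>x_1$.
We will construct a set $Z$ of primes greater than $x_1$.
For $\ell\in Z$, the group $\Gamma_\ell$ will be that maximal compact subgroup, and for $\ell\notin Z$ it will be $U_\ell$.
Then $M_\ell=T$ for $\ell\in Z$, and $M_\ell=G$ otherwise.

Fix a metric on each $U_\ell$.
Suppose that $x_j$, the set $Z\cap[1,x_j]$, and a Galois number field $F_{j-1}$ have been defined.
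Cover $\prod_{\ell\leq x_j}\Gamma_\ell$ by finitely many nonempty open sets $O$ of diameter less than $1/j$ in each coordinate.
The $U_\ell$-conjugates of an open set of regular semisimple elements of $\Gamma_\ell$ form an open subset of $U_\ell$.
So for each $O$ there are a regular semisimple $g_O\in G(\Q)$ and a point of $O$ all of whose coordinates are conjugate to $g_O$.
Let $F_j$ be the composite of $F_{j-1}$ and the splitting fields of the maximal tori containing the $g_O$.
By Chebotarev's theorem we can choose $x_{j+1}>x_j+1$ such that
\[
\#\{x_1<\ell\leq x\colon\ell\text{ splits completely in }F_j\}\geq\epsilon(x)\cdot\#\{\ell\leq x\}
\quad\text{for all }x\geq x_{j+1}.
\]
Let $Z\cap(x_j,x_{j+1}]$ consist of the primes in that interval which split completely in $F_{j-1}$.

For $x\in[x_{j+1},x_{j+2}]$, the set $Z$ contains every prime in $(x_1,x]$ which splits completely in $F_j$.
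This gives the required lower bound.

It remains to define $\cF$.
Let $g_O$ be one of the elements chosen at stage $j$.
For almost all $\ell$ it lies in $U_\ell$.
For almost all $\ell\in Z$, both $T$ and the maximal torus containing $g_O$ split over $\Q_\ell$, so these tori are conjugate in $G_{\Q_\ell}$.
Hence $g_O$ is conjugate to an element of $\Gamma_\ell$ for almost all $\ell$.
The chosen point of $O$ therefore extends to an element $f\in\Gamma$ whose coordinates are conjugate to $g_O$ outside a finite set $\cS_f$ of primes greater than $x_j$.
Let $\cF$ consist of all these $f$.
(If an element arises more than once, let $\cS_f$ be the intersection of the corresponding sets.)
Then (\ref{defn:compatible}.\textit a) holds.
So does (\ref{defn:compatible}.\textit b), since $\cF^\cS$ contains the elements from all stages with $x_j\geq\max\cS$.
\end{proof}

\subsection{The hypotheses of Theorem \texorpdfstring{\ref{thm:A}}{A}}
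\label{subsec:examples}

For a trace $t\neq\pm2$ of an element of $\SL_2$, put $u=(t-2)/(t+2)$.
It determines $t$, and it agrees with the discriminant $t^2-4$ up to a square.
The trace is an open map on the regular semisimple elements of $\SL_2(\Z_\ell)$, and also on those of a maximal torus.
So in the following examples, (\ref{defn:compatible}.\textit b) reduces to approximating traces at finitely many primes.

\begin{example}
\emph{It is not enough that $\Lambda$ have density $1$ among the places of $K$.}
Let $K=\Q(\sqrt{-1},\sqrt3)$ and $G=\SL_2$.
Let $\Lambda$ consist of the places above $3$ and above the primes $\ell\equiv1\bmod12$; it has density $1$.
Take $\Gamma_3=\SL_2(\Z_3)$, and take $\Gamma_\ell$ to be the diagonal subgroup of $\SL_2(\Z_\ell)$ for the other primes.
Let $\cF$ consist of the elements almost all of whose coordinates have a common rational trace with $u=ay^2$, where $a\in\{\pm1,\pm3\}$ and $y\in\Q^\times$.

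The four values of $a$ represent the square classes of $\Q_3$, and they are squares in $\Q_\ell$ for $\ell\equiv1\bmod12$.
So each such trace is attained in almost every $\Gamma_\ell$, and weak approximation for $y$ gives (\ref{defn:compatible}.\textit b).
The collection is compatible, but $M_\lambda=G$ only for $\lambda\mid3$.
\end{example}

\begin{example}
\emph{Compatibility in one faithful representation is not enough.}
Let $G=\SL_2^5\subseteq\GL_{10}$, and let $\ell$ run over the odd primes.
For $\ell\equiv1\bmod4$, take $\Gamma_\ell=\SL_2(\Z_\ell)^5$.
For $\ell\equiv3\bmod4$, replace the last two factors by the diagonal subgroup and by the group of norm-one elements of $\Z_\ell[\sqrt{-1}]$.
Let $\cF$ consist of the elements whose five traces are, at almost all $\ell$ and up to order, fixed rational numbers $t_1,\dots,t_5\neq\pm2$ with $u_5=-u_4y^2$ for some $y\in\Q^\times$.

For almost all $\ell\equiv3\bmod4$, the numbers $u_4$ and $u_5$ are units and exactly one is a square.
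So such traces are attained in almost every $\Gamma_\ell$.
Conversely, the traces of any regular semisimple element of $\Gamma_\ell$ can be ordered so that $-u_5/u_4$ is a square in $\Q_\ell$.
This is clear for $\ell\equiv3\bmod4$.
For $\ell\equiv1\bmod4$ it holds because $-1$ is a square and $\Q_\ell$ has only four square classes.
Weak approximation for $(t_1,t_2,t_3,u_4,y)$ now gives (\ref{defn:compatible}.\textit b).
The collection is compatible as a collection of $\GL_{10}$-representations, but $M_\ell=G$ exactly when $\ell\equiv1\bmod4$.
\end{example}

\end{document}
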